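# Solving Hidden Formulas With Bounded Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Mastermind-like games in which the secret is a list of constraints on $n$ bits and each guess is answered with the index of the first violated constraint. For 3-CNF formulas, polynomially many guesses suffice. We show that a codebreaker with $S\ge n$ bits of memory needs $2^{\tilde\Omega(\sqrt{n^3/S})}$ guesses. For $w$-CNF formulas, polynomially many guesses require $n^{w-o(1)}$ bits. Thus a memory restriction alone raises the black-box complexity of an NP-hard problem from polynomial to exponential, as Droste, Jansen, and Wegener (Theory of Computing Systems 39 (2006), 525–544) had hoped. For triangular linear systems over $\mathbb F_2$ we determine the whole trade-off: with $\mu$ stored guesses, the complexity is $2^{\Theta(n/\mu+\log n)}$. Finally, for LeadingOnes we find a sharp threshold at $n\log_2 3$ bits between quadratic and near-linear complexity. This proves a conjecture of Doerr and Lengler. All results are unconditional.

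## 1 Introduction

We consider a game between a codemaker, *Carole*, and a codebreaker, *Paul*. Carole fixes a secret list of constraints on strings $x\in\{0,1\}^n$ that can be satisfied simultaneously. In each round Paul guesses a string. Carole tells him how many constraints at the beginning of her list it satisfies. Paul wins when a guess satisfies the entire list.

Write $[n]:=\{1,\dots,n\}$ and let $\log$ denote the binary logarithm. We look at three versions of the game.

- In the *$w$-SAT game*, the constraints are at most $n^{2w}$ clauses with at most $w$ literals each. Repetitions are allowed.
- In the *linear game*, they are the equations $x_i+\sum_{j>i}a_{ij}x_j=b_i$ over $\mathbb F_2$, for $i=1,\dots,n$.
- In the *LeadingOnes game*, they are $x_{\pi(i)}=z_{\pi(i)}$ for $i=1,\dots,n$, where $z$ is a string and $\pi$ is a permutation.

With a perfect memory, Paul wins all three games in polynomially many rounds. We ask what happens if he can keep only $S$ bits, or only $\mu$ earlier guesses with their answers, from one round to the next. His computations are never restricted.

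**Previous Results.** Droste, Jansen, and Wegener [DJW06] introduced black-box complexity to obtain lower bounds for all search heuristics at once. They noticed that NP-hard problems can have polynomial black-box complexity, because an algorithm may first learn the instance and then solve it offline. As a remedy they proposed bounding the number of stored search points.

Their test case for this idea failed. Doerr and Winzen [DW11] showed that one stored guess suffices to play Mastermind with a constant number of colors in the optimal $\Theta(n/\log n)$ rounds. Exponential gaps between memory sizes are known for function classes designed for this purpose [Sto16]; see also the survey [Doe18].

For LeadingOnes, the unrestricted complexity is $\Theta(n\log\log n)$ [AAD+19]. Doerr and Lengler [DL16] proved a lower bound of $\Omega(n^2)$ for algorithms that store one search point and are in addition *elitist*, that is, never accept a worse one. They conjectured that the memory restriction alone is enough.

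The SAT game is a case of the trial-and-error model of Bei, Chen, and Zhang [BCZ13]. They show that $O(Mn)$ guesses suffice for $M$ clauses.

Strong memory lower bounds are known in other models. Raz [Raz16] proved that learning a parity needs quadratic memory or exponentially many samples. There the samples are random and cannot be chosen or repeated. Hao, Huang, and Liu [HHL26] exhibit a problem with short output whose optimal query complexity requires exponential memory.

The closest work concerns convex problems. Marsden, Sharan, Sidford, and Valiant [MSSV22] use that a small memory cannot supply many independent vectors orthogonal to a random matrix. Blanchard [Bla24] iterates this argument over several layers of constraints. For feasibility problems in dimension $d$ with accuracy $\varepsilon\le e^{-d}$ and $d^{1+\delta}\log(1/\varepsilon)$ bits, Yu and Blanchard [YB26] obtain the lower bound $(d\log(1/\varepsilon))^{\tilde\Omega(d^{(1-\delta)/8})}$. Against randomized algorithms their oracle is adaptive. The known upper bound has exponent $O(d^{1-\delta})$ [BZJ23].

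**Our results.** In all our lower bounds, Carole fixes an instance of polynomial size before the game starts, and Paul may use randomness. The main result is that the remedy of [DJW06] works for satisfiability.

**Theorem 1.** *Let $w\ge3$ be fixed and let $n\le S\le n^w/\log^{6w}n$. There is a distribution on instances of the $w$-SAT game against which every $S$-bit strategy, with probability $1-o(1)$, needs more than*
$$2^{(n^w/S)^{1/(w-1)}/\log^5 n}$$
*guesses. This holds even if Carole also shows Paul the first violated clause.*

For 3-SAT with $\mu$ stored guesses, the bound is $2^{\Omega(n/(\sqrt\mu\,\log^5n))}$. It is superpolynomial for all $\mu\le n^{2-\varepsilon}$. No fixed polynomial amount of memory suffices for all $w$.

If Carole shows the violated clause, Paul can store all clauses shown so far and guess a string satisfying them. He then wins with $O(n^w)$ bits and $O(n^w)$ guesses. For this version, Theorem 1 therefore determines the memory needed for polynomially many guesses up to a polylogarithmic factor. We do not know whether the exponent is tight for intermediate $S$. For the linear game we obtain the complete trade-off.

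**Theorem 2.** *There are constants $c,C>0$ such that the following holds for the linear game.*

*(a) Let $S\ge n$. Against a uniformly random system, every $S$-bit strategy needs at least $\frac13 2^{cn^2/S}$ guesses with probability $1-2^{-\Omega(n)}$. This holds even if Carole also shows the violated equation.*

*(b) For $S\ge Cn$, a deterministic $S$-bit strategy wins with $O(n^3\,2^{Cn^2/S})$ guesses.*

*(c) For all $\mu\ge1$, the black-box complexity with memory of size $\mu$ is $2^{\Theta(n/\mu+\log n)}$.*

Our last result proves the conjecture of [DL16] and locates the point at which the quadratic bound ends.

**Theorem 3.** *Let $\varepsilon>0$ be fixed. Against a uniformly random LeadingOnes instance, every strategy with at most $(\log 3-\varepsilon)n$ bits needs $\Omega(n^2)$ guesses with probability $1-2^{-\Omega(n)}$. With $n\log3+O(\log n)$ bits, $O(n\log n)$ guesses suffice. In particular, the black-box complexity of LeadingOnes is $\Theta(n^2)$ with memory of size one and $O(n\log n)$ with memory of size six.*

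Section 2 fixes the models. We begin the proofs with Theorem 3, which is the simplest, in Section 3. Section 4 develops a general lower bound, which we apply to equations in Section 5 and to formulas in Section 6.

## 2 Guessing Games and Black-Box Complexities

Carole's answer is a function of the guess, and Paul's task is to maximize this function. Each game is thus a black-box optimization problem.

**Strategies with $S$ bits.** An *$S$-bit strategy* has a state in $\{0,1\}^S$. The guess in round $t$ is a function of $t$, the state, and a random string. The next state is a function of the same data and Carole's answer. The random string is independent of the instance and may be reread free of charge.

In lower bound proofs we fix the random string, which makes the strategy deterministic. We also let the strategy continue after it has won. It can then be started in any round from any state, and we take union bounds over all such starts, as in [BC82].

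**Memory of size $\mu$.** In the model of [DJW06, DW11], Paul holds a set of at most $\mu$ earlier guesses with their answers. The distribution of his next guess depends only on this set. Knowing the set, the new guess, and its answer, he chooses at most $\mu$ of these pairs to keep. He has no clock. The *black-box complexity with memory of size $\mu$* is the least worst-case expected number of guesses of such a strategy.

In our games, such a strategy is an $S$-bit strategy with $S=\mu(n+O(\log n))$. For the converse we use guesses as storage, an idea from [DW11].

**Lemma 4.** *Let $\nu\in[n]$. Consider a deterministic strategy without a clock that uses $\nu(n-\lceil\log\nu\rceil-3)$ bits and in which every state has at most two possible successors. It can be simulated with memory of size $3\nu$ and $O(\nu)$ guesses per round.*

*Proof.* Encode a state by $\nu$ strings. Each carries a header consisting of its index, a generation number modulo $3$, and a branch bit. Paul first guesses and keeps the strings encoding the initial state.

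To simulate a round, he guesses and keeps, one by one, the $2\nu$ strings encoding the two successors. They get the next generation number and different branch bits. When the memory is full, he makes the real guess and then keeps only the $\nu$ strings of the correct successor. The number of stored strings and their headers always tell him what to do next. ∎

**The choice of the objective function.** It matters that Carole reports on the *first* violated constraint. In the MaxClique formulation of [DJW06], any edge can be read with one guess. If $\mathrm{NP}\subseteq\mathrm{L/poly}$, then Paul can write down a maximum clique bit by bit with $n+O(\log n)$ bits and polynomially many guesses. An analogue of Theorem 1 for that formulation would therefore prove $\mathrm{NP}\not\subseteq\mathrm{L/poly}$. In our games, Paul has to satisfy all earlier constraints each time he wants to learn about a later one.

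## 3 The LeadingOnes Game: Proof of Theorem 3

Let $P_i:=\{\pi(1),\dots,\pi(i)\}$ and $F_i:=[n]\setminus P_i$. Let $\omega_i\in\{0,1,*\}^n$ equal $z$ on $P_i$ and $*$ on $F_i$.

For the upper bound, Paul stores $\omega_i$ in $\lceil n\log3\rceil$ bits. All his guesses agree with $z$ on $P_i$. The guess that is zero on $F_i$ reveals $\beta:=z_{\pi(i+1)}$. Next, consider the guess that equals $\beta$ on $F_i\cap[j]$ and $1-\beta$ on the rest of $F_i$. Its answer exceeds $i$ if and only if $\pi(i+1)\le j$. Binary search thus finds $\omega_{i+1}$ with $O(\log n)$ guesses and $O(\log n)$ further bits.

Lemma 4 with $\nu=2$ gives the claim for memory of size six. With memory of size one, Paul repeatedly flips a random bit and keeps the better string. This takes $O(n^2)$ guesses in expectation.

The lower bound rests on the observation of [DL16] that the memory cannot hold both $F_i$ and the known part of $z$. The difficulty is that each answer carries up to $\log n$ bits. We show that a small linear number of answers nevertheless says little about $\omega_i$.

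Let $H$ be the binary entropy function, and note that $H(2/3)+2/3=\log3$. Choose a constant $\gamma\in(0,1/4)$ such that
$$3H(\gamma)+\gamma\le\varepsilon/4\qquad\text{and}\qquad H(\alpha)+\alpha\ge\log3-\varepsilon/4\ \text{ for all }\alpha\in[2/3-\gamma,\,2/3].$$
Let $q:=\lfloor\gamma n\rfloor$, and let $I$ be the set of integers in $[(2/3-\gamma)n,\,2n/3]$.

For $i\in I$, the *$i$-game* is the game in which every answer larger than $i$ is replaced by $i$. A guess is *good* if it agrees with $z$ on $P_i$. The *spread* of a set of good guesses is the set of positions in which they do not all agree. It is a subset of $F_i$.

**Lemma 5.** *With probability $1-2^{-\Omega(n)}$, the following holds for all $i\in I$, all $t\le n^2$, and all states $s$. If the strategy plays $q$ rounds of the $i$-game, starting in round $t$ from state $s$, then the spread of its good guesses has fewer than $|F_i|-q$ elements.*

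*Proof.* Fix $i$. We generate the instance as follows. Choose a uniformly random linear order $\rho$ of $[n]$ and, independently, a uniformly random $\omega_i$. Let $\pi$ list $P_i$ in the order $\rho$, and choose the rest of $\pi$ and $z$ at random. The answers in the $i$-game depend only on $\rho$ and $\omega_i$.

Fix $\rho$. We encode each $\omega_i$ for which the claim fails, say for $(t,s)$. For each of the $q$ guesses that is not good, take the position of the first constraint it violates. Let $Y\subseteq P_i$ be the set of these positions, and let $D$ be the spread. The code consists of $t$, $s$, the sets $Y$, $\pi^{-1}(Y)$, and $F_i\setminus D$, and the restriction of $z$ to $Y$. Each of the three sets has at most $q$ elements.

Since $\pi$ and $\rho$ order $Y$ in the same way, the code determines $\pi^{-1}(p)$ for every $p\in Y$. We can now replay the $q$ rounds. If a guess agrees with $z$ on $Y$, its answer is $i$. Otherwise its answer is the least $\pi^{-1}(p)-1$ over the positions $p\in Y$ in which it disagrees with $z$.

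The replay yields $D$, hence $F_i$ and $P_i$. As $|D|\ge|F_i|-q>0$, it also yields a good guess, and hence $z$ on $P_i$. So the code determines $\omega_i$.

There are at most $n^22^{S+3H(\gamma)n+\gamma n}\le n^22^{(\log3-3\varepsilon/4)n}$ codes. The number of equally likely values of $\omega_i$ is $\binom ni2^i\ge2^{(\log3-\varepsilon/4)n}/(n+1)$. A union bound over $i$ finishes the proof. ∎

*Proof of the lower bound in Theorem 3.* For $i\in I$, play the $i$-game from the beginning for $n^2$ rounds. Let $y^1,y^2,\dots$ be its good guesses; if there is none, put $y^1:=0$. For $p\in F_i$, let $\theta(p)$ be the least $j$ with $y^j_p\ne y^1_p$, or $\infty$ if there is no such $j$. Let $Z_i$ consist of $q$ positions of $F_i$ with the largest values of $\theta$, with ties broken by position. Call $i$ *hard* if
$$\pi(i+1)\in Z_i\quad\text{and}\quad z_{\pi(i+1)}\ne y^1_{\pi(i+1)}.$$

Both $Z_i$ and $y^1$ are determined by the first $i$ constraints. Given these, $i$ is hard with probability $q/(2(n-i))\ge q/(2n)$. Whether $i$ is hard is determined by the first $i+1$ constraints. The number of hard indices therefore dominates a binomial random variable with parameters $|I|$ and $q/(2n)$. It is at least $\gamma^2n/4$ with probability $1-2^{-\Omega(n)}$.

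Assume that this event and the event of Lemma 5 hold, and that Paul wins within $n^2$ rounds. Let $\tau_i$ be the first round with an answer of at least $i$. The real game and the $i$-game have the same guesses up to and including round $\tau_{i+1}$.

Let $i$ be hard. Then the guess in round $\tau_i$ is $y^1$, and the guess in round $\tau_{i+1}$ is $y^{\theta(\pi(i+1))}$. Since $\pi(i+1)\in Z_i$, the spread of the good guesses in rounds $\tau_i,\dots,\tau_{i+1}$ contains $F_i\setminus Z_i$. Lemma 5 gives $\tau_{i+1}-\tau_i\ge q$. Summing over the hard indices, Paul needs at least $q\gamma^2n/4=\Omega(n^2)$ rounds. ∎

## 4 A General Lower Bound

Suppose that, from some round on, many different guesses satisfy a random constraint before any guess violates it. This is unlikely unless Paul's memory held information about the constraint. So at any time it can happen for only a few constraints.

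We order the constraints by the time at which they will next be reported as violated. By the above, this order is always nearly sorted. When the game is read backwards, the order changes by move-to-front operations. The core of our argument is that a nearly sorted move-to-front list makes progress only exponentially slowly.

### 4.1 Move-to-Front Lists

Consider a list of the items $0,\dots,M-1$. A *move* takes one item to the front. The *lag* of an item is the number of larger items in front of it.

**Lemma 6.** *Let $k,M\in\mathbb N$. Suppose that we start with the list in increasing order and make $T$ moves such that*

1. *every item is moved at least once,*
2. *at all times at most $M/4$ items have lag at least $k$, and*
3. *in the end all items have lag at most $k/2$.*

*Then $T\ge\frac13 2^{M/(16k)}$.*

*Proof.* Let $B$ be the current set of items with lag at least $k$. We call them *buried*. Put $\lambda:=1+1/(8k)$ and define
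$$a(i):=|\{j<i\mid j\notin B,\ j\text{ is in front of }i\}|,\qquad b(i):=|B|+|\{j\in B\mid j>i\}|,$$
$$g(i):=\lambda^{a(i)+b(i)},\qquad \Phi:=\sum_i\min\{\operatorname{lag}(i),k\}\,g(i).$$
Note that $b(i)\le 2|B|\le M/2$. We claim that moving an item $v$ changes $\Phi$ by
$$\Delta\Phi\ \ge\ k\,g(v)-7k\lambda^{M/2}.\tag{1}$$
Here and below, all quantities refer to the list before the move.

**The change of the weights.** The move resets the lag of $v$ to zero, which lowers $\Phi$ by at most $k\,g(v)$. It increases by one the lags of the smaller items in front of $v$, and changes no other lag.

Let $i\ne v$. Each newly buried item lowers $a(i)$ by at most one and raises $b(i)$ by at least one. If $v\notin B$, there is no other way for $a(i)$ or $b(i)$ to decrease. If $v\in B$, then $v$ leaves $B$. For $i>v$, this raises $a(i)$ by one and lowers $b(i)$ by one. For $i<v$, it lowers $b(i)$ by two.

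Hence $g(i)$ does not decrease, unless $v\in B$ and $i<v$. In that case its new value is at least $\lambda^{-2}g(i)$.

**The gain.** Let $J=\{j_0<j_1<\cdots\}$ be the set of the $a(v)$ items counted by $a(v)$. For each $j\in J$, the move raises $\min\{\operatorname{lag}(j),k\}$ by one. Put
$$W:=\sum_{j\in J}g(j),\qquad X:=\sum_{r=0}^{a(v)-1}\lambda^{r+b(j_r)}.$$
Let $\rho(j)$ be the number of items of $J$ in front of $j\in J$. Fewer than $k$ of these are larger than $j$, so $a(j)\ge\rho(j)-k$. The map $\rho$ is a bijection from $J$ to $\{0,\dots,a(v)-1\}$, and $b(j_r)$ is non-increasing in $r$. The rearrangement inequality therefore gives
$$W\ \ge\ \lambda^{-k}\sum_{j\in J}\lambda^{\rho(j)+b(j)}\ \ge\ \lambda^{-k}X\ \ge\ \tfrac78X.\tag{2}$$

**The case $v\notin B$.** Since $b(j_r)\ge b(v)$, summing a geometric series gives $X\ge8k(g(v)-\lambda^{b(v)})$. By (2),
$$\Delta\Phi\ge W-k\,g(v)\ge6k\,g(v)-7k\lambda^{M/2}.$$

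**The case $v\in B$.** A smaller item behind a buried item is itself buried. Hence $J$ contains all unburied items $j<v$. For the same reason, $a(i)=|\{j<i\mid j\notin B\}|$ for every buried $i$.

Let $W_B$ be the sum of $g(i)$ over the buried items $i<v$. For $0\le i\le v$, put
$$e(i):=|\{j<i\mid j\notin B\}|+|B|+|\{j\in B\mid j\ge i\}|.$$
For $i=j_r$ we have $e(i)=r+b(j_r)$ and $e(i+1)=e(i)+1$. For buried $i<v$ we have $e(i+1)=e(i)-1=a(i)+b(i)$. Telescoping yields
$$\lambda^{e(v)}-\lambda^{e(0)}=(\lambda-1)(X-W_B).$$
As $e(v)=a(v)+b(v)+1$ and $e(0)=2|B|$, we obtain $X-W_B\ge8k(g(v)-\lambda^{M/2})$.

We have $\lambda^{-2}\ge3/4$ and $k(1-\lambda^{-2})\le1/4$. The items smaller than $v$ thus contribute to $\Delta\Phi$ at least
$$\tfrac34W-\tfrac14(W+W_B)\ \ge\ \tfrac7{16}X-\tfrac14W_B\ \ge\ \tfrac14(X-W_B)\ \ge\ 2k\,(g(v)-\lambda^{M/2}).$$
Subtracting the loss $k\,g(v)$ at $v$ proves (1) in this case as well.

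**Summing up.** Let $L:=\sum_{i<M}\lambda^i=8k(\lambda^M-1)$. Initially $\Phi=0$. In the end $B$ is empty, so $g(i)\le\lambda^i$ and $\Phi\le kL/2$.

When $v$ is moved for the first time, all smaller items are in front of it. At that moment $a(v)+b(v)\ge v$, so $g(v)\ge\lambda^v$. Summing (1) over all moves gives
$$kL/2\ge kL-7kT\lambda^{M/2}.$$
Hence $T\ge(\lambda^{M/2}-1)/2$, and so $3T\ge\lambda^{M/2}\ge2^{M/(16k)}$. ∎

### 4.2 From Lists to Games

Let Carole draw constraints $C_1,\dots,C_m$ at random. They need not have a common solution. We also allow a fixed test, known to Paul, that every guess must pass first.

The *level* of a guess is $0$ if it fails the fixed test. Otherwise it is the index of the first violated constraint, or $m+1$ if there is none. Paul wins with a guess of level $m+1$. Carole answers with the level and, for a level $i\in[m]$, with a full description of $C_i$.

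For a finite sequence of guesses and $i\in[m]$, let $\operatorname{lag}_i$ be the number of distinct levels larger than $i$ that occur before the first guess of level $i$. If level $i$ does not occur, we count over the whole sequence.

We call the game *$(p,k)$-generic* if the following holds for every deterministic strategy with a fixed number of rounds and unbounded memory. On an extension of the probability space there are independent non-negative integer random variables $G_1,\dots,G_m$ with
$$G_i\ge\min\{\operatorname{lag}_i,k\}\qquad\text{and}\qquad\Pr[G_i\ge j]\le(1-p)^j\quad\text{for all }j\in\mathbb N.$$

**Proposition 7.** *Let $0<p\le1/2$, $pk\ge48$, and $S\le pkm/16$. In a $(p,k)$-generic game, an $S$-bit strategy wins with fewer than $\frac13 2^{m/(32k)}$ guesses with probability at most $(5/p)e^{-pm/32}$.*

*Proof.* Consider the first $T<\frac13 2^{m/(32k)}$ rounds. We exclude three unlikely events and show that Paul then cannot win.

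**Few lags are large.** Start the strategy in a round $t\le T$ from a state $s$, and run it until round $T$. The probability that at least $m/8$ indices have $\operatorname{lag}_i\ge k$ is at most $2^m(1-p)^{km/8}\le2^{m-pkm/8}$. There are $T2^S\le2^{m+pkm/16}$ pairs $(t,s)$. Since $pk\ge48$, with probability at least $1-2^{-m}$ this happens for none of them. Then every suffix of the real game has fewer than $m/8$ indices with lag at least $k$.

**Many initial lags are small.** From now on, $\operatorname{lag}_i$ and $G_i$ refer to the real game, started in round $1$. Put
$$\kappa:=\lceil3/p\rceil\le k/2,\qquad m':=m-\lfloor m/4\rfloor,\qquad A:=\{i\in[m']\mid G_i<\kappa\}.$$
The indices $i\in[m']$ belong to $A$ independently, each with probability at least $7/8$. By Hoeffding's inequality, $|A|\ge m/2$ with probability at least $1-e^{-m/32}$.

**Many high levels occur.** Define $Y_m:=1$. For $i=m,m-1,\dots,m'+1$, let $Y_{i-1}:=Y_i+1$ if $G_i<Y_i<\kappa$, and $Y_{i-1}:=Y_i$ otherwise.

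If Paul wins, then at least $Y_i$ distinct levels larger than $i$ occur. This is clear for $i=m$. For the induction step, suppose that $G_i<Y_i<\kappa$. Then level $i$ must occur, since otherwise $\operatorname{lag}_i\ge Y_i$ and hence $G_i\ge Y_i$.

The variable $G_i$ is independent of $Y_i$. For $1\le j<\kappa$ we have $pj<3$, and so
$$\Pr[G_i<j]\ge1-e^{-pj}\ge\frac{pj}{1+pj}\ge\frac{pj}4.$$
Let $Z_i:=1/Y_i$ if $Y_i<\kappa$, and $Z_i:=0$ otherwise. For $j<\kappa$,
$$\mathrm E[Z_{i-1}\mid Y_i=j]\le\frac1j-\frac{pj}4\cdot\frac1{j(j+1)}\le\frac{1-p/8}{j}.$$
Markov's inequality gives $\Pr[Y_{m'}<\kappa]\le\kappa(1-p/8)^{\lfloor m/4\rfloor}\le(4/p)e^{-pm/32}$.

**The list.** The three exceptional probabilities add up to at most $(5/p)e^{-pm/32}$. Assume that no exception occurs and that Paul wins within $T$ rounds. Every $i\in A$ has $\operatorname{lag}_i<\kappa$. Since at least $\kappa$ distinct levels larger than $m'$ occur, every $i\in A$ occurs as a level.

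Start with the list of the items $A$ in increasing order. Read the rounds $T,T-1,\dots,1$, and whenever the level belongs to $A$, move it to the front. After round $t$ has been read, the list begins with the levels of $A$ occurring in rounds $t,\dots,T$, ordered by first occurrence. The other items follow in increasing order. So the lag of item $i$ is at most $\operatorname{lag}_i$ for this suffix of the game.

All assumptions of Lemma 6 hold with $M=|A|\ge m/2$. It follows that $T\ge\frac13 2^{m/(32k)}$, a contradiction. ∎

## 5 The Linear Game: Proof of Theorem 2

### 5.1 The Lower Bound

**Lemma 8.** *If all $a_{ij}$ and $b_i$ are independent uniform bits, the linear game is $(1/2,k)$-generic for every $k$.*

*Proof.* Equation $i$ says that $x_i$ equals a uniformly random linear form in $x^{[i]}:=(x_{i+1},\dots,x_n,1)$. We expose this form only as far as needed. To this end, give each equation its own infinite sequence of independent fair coins, labeled "pass" and "fail".

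Suppose that a guess $x$ reaches equation $i$ and that this equation has not yet been shown. If $x^{[i]}$ lies in the span of the vectors on which the form was evaluated before, the outcome is already determined. Otherwise it is uniform, and we let the next coin decide it. At the first violation we expose the entire equation. Let $G_i$ be the number of initial passes in the $i$-th coin sequence. These variables are independent, and $\Pr[G_i\ge j]=2^{-j}$.

Before equation $i$ is shown, it is passed by $\operatorname{lag}_i$ guesses with distinct levels larger than $i$. We claim that their vectors $x^{[i]}$ are linearly independent. Take a non-empty subset of these guesses, and let $\ell$ be its lowest level. If $\ell\le n$, then $x_\ell+\sum_{j>\ell}a_{\ell j}x_j+b_\ell$ is a linear form in $x^{[i]}$. It equals $1$ on the guess of level $\ell$ and $0$ on the others. If $\ell=n+1$, the subset consists of one non-zero vector. In both cases the sum over the subset is non-zero.

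Thus at least $\operatorname{lag}_i$ coins were used before the first violation, and all showed "pass". Hence $G_i\ge\operatorname{lag}_i$. ∎

Proposition 7 with $m=n$, $p=1/2$, and $k=\max\{96,\lceil32S/n\rceil\}\le96S/n$ proves part (a).

### 5.2 A Matching Strategy

We recurse over blocks of variables, in the spirit of [BZJ23]. To get a constant number of recursive calls per block, we process many strings at once.

Let $d\in[n]$. Split $[n]$ into consecutive blocks $B_1,\dots,B_r$ of length $d$, where $r=\lceil n/d\rceil$ and the last block may be shorter. Let $c_\ell(x)$ be the unique string that agrees with $x$ outside $B_1\cup\dots\cup B_\ell$ and satisfies all equations with indices in these blocks. The map $c_\ell$ is affine, $c_0$ is the identity, and $c_r(0)$ is the solution.

**Elimination in one block.** Let $e_j$ be the $j$-th unit vector. Suppose that Paul knows $y:=c_{\ell-1}(x)$ and the strings $g_j:=c_{\ell-1}(e_j)+c_{\ell-1}(0)$ for $j\in B_\ell$. Working on copies, he treats each $j\in B_\ell$ in increasing order as follows.

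- If $y$ violates equation $j$, he adds $g_j$ to $y$.
- Then, for each $j'>j$ in $B_\ell$, if $y+g_{j'}$ violates equation $j$, he adds $g_j$ to $g_{j'}$.

By induction, the following holds when $j$ is treated. The string $y$ satisfies all equations before $j$. Each $g_{j'}$ with $j'\ge j$ satisfies their homogeneous versions and has its last one in position $j'$. Consequently each test costs one guess, and adding $g_j$ changes the truth value of equation $j$. In the end $y=c_\ell(x)$. This takes $O(d^2)$ guesses and $O(dn)$ bits.

---

**Algorithm 1:** Routine `Complete`$(\ell)$. The input is a batch of $2d+2$ strings. Their images under $c_\ell$ are written to a global register.

1. **if** $\ell=0$ **then** copy the batch to the register and **return**;
2. **for** each half of the batch **do**
3. &emsp; call `Complete`$(\ell-1)$ on this half, the string $0$, and the strings $e_j$, $j\in B_\ell$ (padded with zero strings if $|B_\ell|<d$);
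4. &emsp; for each $x$ in this half, find $c_\ell(x)$ by elimination and record only its $\ell$-th block in a table;
5. call `Complete`$(\ell-1)$ on the whole batch, with the $\ell$-th blocks replaced by those in the table;

---

Line 5 is correct because $c_\ell(x)=c_{\ell-1}(x')$, where $x'$ is obtained from $x$ by inserting the $\ell$-th block of $c_\ell(x)$. Paul runs `Complete`$(r)$ on a batch of zero strings and guesses the result.

The batches of the suspended calls are not stored. Each such call keeps only its table, which has $O(d^2)$ bits, and the information which of its three subcalls is running. Going down the stack from the outermost call, these data determine every batch. The register and the space for elimination are shared, since no call needs their contents while one of its subcalls is running.

The strategy thus uses $O(rd^2+dn)=O(dn)$ bits and $O(3^rd^3)$ guesses. Choosing $d=\Theta(\min\{n,S/n\})$ proves part (b).

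For part (c), note that this strategy uses only one bit of each answer. By Lemma 4 it gives the upper bound for all $\mu$ above some constant. For smaller $\mu$, random guessing needs $2^n$ rounds in expectation.

The lower bound $2^{\Omega(n/\mu)}$ follows from part (a). Finally, the solution is uniformly distributed, and a deterministic strategy has at most $(n+1)^T$ possible guesses in its first $T$ rounds. Hence $\Omega(n/\log n)$ guesses are needed for every $\mu$. ∎

## 6 The SAT Game: Proof of Theorem 1

A linear system can be stored in $n^2$ bits. To force a larger memory, we use many more constraints, each of which is rarely violated. A fixed part of the formula makes different guesses test largely different clauses.

All implicit constants in this section may depend on $w$, and $n$ is sufficiently large. For a large constant $C$, let $Q$ be the least power of two with $Q^{w-1}\ge C(S/n)\log^3n$. Put
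$$N:=\Big\lfloor\frac n{Q\log^3n}\Big\rfloor,\qquad q:=\frac Q{16},\qquad k:=q^w,\qquad p:=\frac{48}k,\qquad m:=\Big\lfloor\frac N{2^{w+1}p}\Big\rfloor.$$
Let $\Lambda:=(n^w/S)^{1/(w-1)}/\log^5n$ be the exponent in Theorem 1. Our assumptions on $S$ give $Q\to\infty$, $\Lambda\ge\log n$, and $N=\Omega(\Lambda\sqrt{\log n})$. Moreover,
$$pm=\Theta(N),\qquad m/k=\Theta(N),\qquad pkm/16=3m=\Theta(nQ^{w-1}/\log^3n).\tag{3}$$
We choose $C$ so large that $3m\ge S$.

### 6.1 The Fixed Part of the Formula

We call the elements of $\{0,1\}^N$ *messages*.

**Lemma 9.** *There is a map $h=(h_1,\dots,h_{2N})\colon\{0,1\}^N\to[Q]^{2N}$ with the following properties.*

*(i) For every set $U$ of at most $q$ messages, the average of $|h_a(U)|$ over $a\in[2N]$ is at least $|U|/2$.*

*(ii) The images of two distinct messages agree in at most a fraction $\theta:=3/\log Q$ of the coordinates.*

*(iii) A Boolean circuit with $o(n)$ gates of fan-in two computes from $u$ all bits $y_{a,c}$, $a\in[2N]$, $c\in[Q]$, where $y_{a,c}=1$ if and only if $h_a(u)=c$.*

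*Proof.* Let $\ell:=2N\log Q$. Identify $[Q]^{2N}$ with the field $\mathbb F_{2^\ell}$ and embed the messages in it. Let $h$ be a uniformly random polynomial of degree less than $q$. Its values at any $q$ distinct messages are independent and uniform.

For (i), fix $U$ with $|U|=j\le q$ and expose the $2Nj$ symbols $h_a(u)$ one at a time. Each repeats an earlier symbol of the same coordinate with conditional probability at most $j/Q\le1/16$. If (i) fails for $U$, there are at least $Nj$ repetitions. This has probability at most $2^{2Nj}16^{-Nj}=2^{-2Nj}$. There are at most $2^{Nj}$ sets of size $j$. So (i) fails with probability at most $\sum_{j\ge1}2^{-Nj}=o(1)$.

For (ii), take a union bound over pairs of messages and sets of coordinates. The failure probability is at most $2^{2N}2^{2N}Q^{-2\theta N}=2^{-2N}$.

For (iii), we use that multiplication in $\mathbb F_{2^\ell}$ has Boolean circuits of size $O(\ell\log\ell\log\log\ell)$; see [Sch77] and [GG13, Chapters 8 and 9]. Horner's rule needs fewer than $q$ multiplications and additions. Obtaining the bits $y_{a,c}$ takes $O(NQ\log Q)$ further gates. The total is $O(NQ\log^2n\log\log n)=o(n)$. ∎

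Fix such a map $h$. Introduce one variable for each input and each gate of the circuit. Let $\psi$ be the 3-CNF formula with $O(n)$ clauses stating that all gates are evaluated correctly. The remaining variables are unused. Every message occurs in a satisfying assignment of $\psi$, and in such an assignment the message determines all $y_{a,c}$.

A *pattern* is a tuple $(a_1,\dots,a_w,c_1,\dots,c_w)\in[2N]^w\times[Q]^w$. It stands for the clause
$$\neg y_{a_1,c_1}\vee\dots\vee\neg y_{a_w,c_w}.$$
Each message falsifies exactly $(2N)^w$ patterns.

**Lemma 10.** *Any $j\le k$ distinct messages together falsify at least $jN^w$ patterns.*

*Proof.* We prove the following by induction on $t$. If $|U|\le q^t$, then the number of distinct tuples $(h_{a_1}(u),\dots,h_{a_t}(u))$, $u\in U$, averaged over $(a_1,\dots,a_t)\in[2N]^t$, is at least $|U|/2^t$. The case $t=w$ is the lemma, and the case $t=0$ is trivial.

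For $t\ge1$, split $U$ into at most $q^{t-1}$ parts of size at most $q$. Given $a_1$, keep from each part one message for every value that $h_{a_1}$ takes on it. By Lemma 9(i), on average at least $|U|/2$ messages are kept. Group the kept messages by their value under $h_{a_1}$. Each group has at most $q^{t-1}$ members, and different groups yield different tuples. Applying the induction hypothesis to each group completes the proof. ∎

### 6.2 The Random Part of the Formula

Define $\eta\in(0,1)$ by $(1-\eta)^{N^w}=1-p$. For each $i\in[m]$, let $C_i$ contain each pattern independently with probability $\eta$. We view $C_i$ as a single constraint, the conjunction of its clauses. The fixed test is $\psi$.

Carole's list begins with the clauses of $\psi$. Then, for $i=1,\dots,m$, it has one slot for every pattern. The slot holds the clause of the pattern if the pattern belongs to $C_i$, and a copy of the first clause of $\psi$ otherwise. The list has $O(n)+m(2NQ)^w\le n^{2w}$ clauses.

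The index and the content of the first violated clause are determined by the guess and by the answer in the game of Section 4.2. It therefore suffices to prove the lower bound for that game.

**Lemma 11.** *This game is $(p,k)$-generic.*

*Proof.* Give each $C_i$ its own infinite sequence of independent coins, each showing "present" with probability $\eta$ and "absent" otherwise. Suppose that a guess reaches $C_i$ before $C_i$ has been shown. For each pattern that the guess falsifies and whose membership in $C_i$ is still undecided, we use the next coin. If one of these patterns is present, we expose all of $C_i$.

Let $\Gamma_i$ be the number of initial "absent" coins in the $i$-th sequence, and let $G_i:=\lfloor\Gamma_i/N^w\rfloor$. These variables are independent, and $\Pr[G_i\ge j]=(1-\eta)^{jN^w}=(1-p)^j$.

Guesses with distinct positive levels have distinct messages. Hence $j:=\min\{\operatorname{lag}_i,k\}$ distinct messages pass $C_i$ before it is shown. By Lemma 10, $\Gamma_i\ge jN^w$, that is, $G_i\ge j$. ∎

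**Lemma 12.** *The formula is satisfiable with probability $2^{-o(N)}$.*

*Proof.* A fixed message satisfies all $C_i$ with probability
$$\sigma:=(1-p)^{2^wm}\ge4^{-2^wpm}\ge2^{-N}.$$
So the number $X$ of such messages has $\mathrm E[X]\ge1$. By Lemma 9(ii), two distinct messages falsify at most $\theta(2N)^w$ common patterns. They both satisfy all $C_i$ with probability at most $\sigma^{2-\theta}$. Therefore $\mathrm E[X^2]\le\mathrm E[X]+\sigma^{-\theta}\mathrm E[X]^2$, and
$$\Pr[X>0]\ge\frac{\mathrm E[X]^2}{\mathrm E[X^2]}\ge\frac1{1+2^{\theta N}}.$$
Since $Q\to\infty$, we have $\theta=o(1)$. ∎

*Proof of Theorem 1.* Let Carole draw the random formula conditioned on being satisfiable. By (3), we have $\frac13 2^{m/(32k)}=2^{\Omega(N)}>2^\Lambda$.

Without the conditioning, Lemma 11 and Proposition 7 show that an $S$-bit strategy wins within $2^\Lambda$ guesses with probability at most $(5/p)e^{-pm/32}$. This is $2^{-\Omega(N)}$, because $pm=\Theta(N)$, $1/p\le n^w$, and $N/\log n\to\infty$.

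By Lemma 12, conditioning on satisfiability increases this probability by a factor of at most $2^{o(N)}$. It thus remains $2^{-\Omega(N)}=o(1)$. ∎
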